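\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\genus}{genus}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{setup}[lem]{Set-Up}
\newtheorem{problem}[lem]{Problem}

\begin{document}

\title{Combs and the Severi Curve of a K3 Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,L)$ be a very general primitively polarized K3 surface of genus $g$. The nodal curves of geometric genus one in $|L|$ are parametrized by a curve, the Severi curve. Chen, Greer and Yang used virtual classes to prove that its total geometric genus is at least $e^{C\sqrt g}$ for some $C>0$ and all large $g$. We give a short proof, which exhibits that many disjoint punctured tori in the Severi curve. They come from explicit families of unramified stable maps to a Kummer surface.
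\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex K3 surface and $L$ a primitive ample line bundle with $L^2=2g-2$. The integral curves in $|L|$ whose singularities are exactly $\delta$ nodes form the \emph{Severi variety} $V^{L,\delta}$. For $\delta=g-1$ these curves have geometric genus one and move in one parameter. The closure
\[ \overline V^{L,g-1}\subset |L| \]
is the \emph{compactified Severi curve}. For general $(X,L)$ it is connected \cite{BLC}, and it is conjectured to be irreducible. Since it may have several components, we measure it by its \emph{total geometric genus}: for a reduced curve $V$, let $\genus(V)$ be the sum of the genera of the smooth projective models of its components.

Chen, Greer and Yang \cite[Theorem A]{CGY} proved that for very general $(X,L)$ the total geometric genus of $\overline V^{L,g-1}$ grows at least like $e^{C\sqrt g}$ as $g\to\infty$, for some constant $C>0$. We reprove their theorem in the following explicit form.

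\begin{thmA}
Let $k\geq 3$ and $g\geq 4k(k+1)+3$. On a general primitively polarized K3 surface $(X,L)$ of genus $g$,
\[ \genus\left(\overline V^{L,g-1}\right)\geq \binom{2k+1}{k}^{3}. \]
In particular, $\genus\big(\overline V^{L,g-1}\big)\geq e^{\sqrt g}$ for every $g\geq 51$.
\end{thmA}

Here ``general'' refers to a dense Zariski open set of moduli, so the very general case is included. The first inequality allows any $C<\log 8$. The constant is left unspecified in the statement of \cite{CGY}, although the count made there has the larger growth rate $4\pi$.

The proof in \cite{CGY} specializes $X$ to a hyperelliptic K3 surface, where the space of stable maps has excess dimension. The limit of the Severi curve is then detected by comparing obstruction theories with those of Bryan and Leung \cite{BL}. The argument also uses the nodality theorems of X.~Chen \cite{Chen02,Chen19}, the simplicity of a certain Jacobian, and the asymptotics of partitions. None of these is needed below.

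Our proof runs as follows. We specialize to a Kummer surface with an elliptic fibration and disjoint smooth rational multisections of degree about $\sqrt g$. To a smooth fiber we attach copies of the multisections at some of the points where they meet it. The resulting stable map, a \emph{comb}, is unramified, so the moduli space is smooth there and the comb deforms with the surface. All $g-1$ nodes of the deformed curve are already visible on the comb. The attaching points can be chosen in exponentially many ways, and as the fiber moves each choice sweeps out a punctured elliptic curve. Up to shrinking, these curves persist in the Severi curve of a nearby surface.

The plan of specializing $X$ and finding curves of positive genus among maps with rational tails is that of \cite{CGY}. Deforming unramified stable maps with nonreduced image is a known technique: see Bogomolov--Hassett--Tschinkel \cite{BHT} and Li--Liedtke \cite{LL} in genus zero, and Huybrechts--Kemeny \cite{HK} and Kemeny \cite{Kem} in positive genus. The closest precedent is \cite{HK}, where a chain of rational curves is attached to a moving elliptic fiber, and Lemma~\ref{lem:smooth} is a variant of the argument there. Kummer surfaces of products of isogenous elliptic curves were used to produce curves on general K3 surfaces by Mori and Mukai \cite{MM}. What we add is the use of multisections of large degree, which yields exponentially many unramified maps, and the direct count of nodes in Lemma~\ref{lem:nodal}.

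\section{Severi varieties and stable maps}\label{sec:background}

Let $\K_g$ be the moduli stack of primitively polarized K3 surfaces of genus $g$. It is smooth and irreducible of dimension $19$, and $\Pic(X)=\Z L$ outside a countable union of proper closed substacks \cite{Huy}. Given $(X_0,L_0)\in\K_g$, we fix an \'etale chart $T\to\K_g$ around it. Thus $T$ is a smooth irreducible variety with a base point $0$, and it carries a family of polarized surfaces $(X_s,L_s)$, $s\in T$.

\subsection{Severi varieties} We use one standard fact about them.

\begin{prop}[{\cite[Example 1.3]{CS}}]\label{prop:severi}
On a K3 surface, $V^{L,\delta}$ is either empty or smooth of pure dimension $g-\delta$.
\end{prop}

The curves $V^{L_s,g-1}$ form a constructible family over $T$. Resolving the singularities of its closure and applying generic smoothness, we see that $\genus(V^{L_s,g-1})$ is constant on a dense Zariski open set $T^\circ\subset T$. The image of $T^\circ$ is open and dense in $\K_g$, so this constant is the number to be bounded.

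\subsection{Stable maps} Let
\[ \nu\colon M\to T \]
be the coarse moduli space of stable maps $f\colon C\to X_s$ of arithmetic genus one with $f_*[C]\in|L_s|$. We give $M$ its reduced structure. It is projective over $T$, and near a map without automorphisms it carries a universal family; see \cite[\S2.3]{CGL}. The following is the usual dimension estimate for curves on K3 surfaces.

\begin{prop}[{\cite[Proposition 2.1]{HK}}]\label{prop:dim}
Every irreducible component of $M$ has dimension at least $\dim T+1=20$.
\end{prop}

If $f\colon C\to X_0$ is unramified, the kernel of the surjection $f^*\Omega_{X_0}\to\Omega_C$ is a line bundle. Its dual is the normal bundle $N_f$, and the first order deformations of $f$ as a stable map to $X_0$ form the space $H^0(C,N_f)$ \cite[\S2.3]{CGL}.

\section{Deforming combs to a general K3 surface}

Let $(X_0,L_0)\in\K_g$. Fix finitely many pairwise disjoint smooth rational curves $R_j\subset X_0$, with union $R$.

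\begin{definition}
Let $E\subset X_0$ be a smooth curve of genus one that meets $R$ transversally, and let $P$ be a subset of $E\cap R$. For each $p\in P$, take a separate copy of the curve $R_j$ through $p$ and glue it to $E$ at $p$. This gives a nodal curve $C$ and a map $f\colon C\to X_0$, which we call the \emph{comb} of $(E,P)$. The component $E$ is its \emph{handle}, and the other components are its \emph{teeth}.
\end{definition}

A comb embeds each component of $C$, and the two branches at a node have transverse images. It is therefore an unramified stable map of genus one without automorphisms. Its isomorphism class determines $(E,P)$. Put $m_j=E\cdot R_j$ and $k_j=\#(P\cap R_j)$. From now on we consider only combs \emph{in class $L_0$}, meaning that $E+\sum k_jR_j\in|L_0|$. Since $E^2=0$ and $R_j^2=-2$, this gives
\begin{equation}\label{eq:genus}
g-1=\tfrac12L_0^2=\sum_j k_j(m_j-k_j).
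\end{equation}

\begin{lem}\label{lem:smooth}
At a comb $[f]$, the space $M$ is smooth of dimension $20$ and $\nu$ is a submersion.
\end{lem}

\begin{proof}
Taking determinants in $0\to N_f^\vee\to f^*\Omega_{X_0}\to\Omega_C\to0$ gives $N_f\cong\omega_C$, so $h^0(N_f)=1$. Hence the kernel of $d\nu\colon T_{[f]}M\to T_0T$ has dimension at most $1$. With Proposition~\ref{prop:dim}, we get
\[ 20\leq\dim_{[f]}M\leq\dim T_{[f]}M\leq 1+\operatorname{rank}d\nu\leq20, \]
and equality holds throughout.
\end{proof}

\begin{lem}\label{lem:nodal}
Every comb $[f]$ has a neighborhood in $M$, in the classical topology, with the following property. If $f'\colon C'\to X_s$ lies in this neighborhood and $\Pic(X_s)=\Z L_s$, then $f'$ is the normalization of a curve in $V^{L_s,g-1}$.
\end{lem}

\begin{proof}
For $f'$ close to $f$, the map $f'$ is unramified and the dual graph of $C'$ is a tree. If $\Pic(X_s)=\Z L_s$, every member of $|L_s|$ is integral. As $f'$ contracts no component, $C'$ is then irreducible, hence smooth, and $f'$ is the normalization of its image $D\in|L_s|$. All branches of $D$ are smooth, so the genus formula reads
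\begin{equation}\label{eq:delta}
g-1=\sum_{\{x,y\}} i(x,y).
\end{equation}
The sum is over pairs of distinct points of $C'$ with the same image, and $i(x,y)\geq1$ is the intersection multiplicity of the two branches.

Call $(p,q)$ a \emph{crossing} of the comb if $p$ and $q$ are smooth points of $C$, with $p$ on the handle, $q$ on a tooth, and $f(p)=f(q)$. A tooth over $R_j$ has one crossing for each point of $(E\cap R_j)\setminus P$. By \eqref{eq:genus} there are exactly $g-1$ crossings. Choose disjoint open subsets $U_1,U_2$ of the universal curve such that all crossings lie in $U_1\times U_2$.

The two branches at a crossing are transverse. By the implicit function theorem, the crossings therefore deform to $g-1$ distinct pairs $(x,y)\in U_1\times U_2$ of points of $C'$ with $f'(x)=f'(y)$, for every $f'$ close to $f$. These pairs exhaust the sum \eqref{eq:delta}, and each has $i(x,y)=1$. Finally, no three points of $C'$ have the same image, since two of them would lie in the same $U_i$ and so form a further pair. Thus the singularities of $D$ are exactly $g-1$ nodes.
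\end{proof}

\begin{prop}\label{prop:bound}
Let $B$ be a smooth algebraic curve, possibly disconnected, that carries a family of pairwise nonisomorphic combs in class $L_0$. Then for general $(X,L)\in\K_g$,
\[ \genus\left(\overline V^{L,g-1}\right)\geq\genus(B). \]
\end{prop}

\begin{proof}
The family defines an injective morphism $B\to M$. Choose an open neighborhood $W$ of its image on which the conclusions of Lemmas~\ref{lem:smooth} and~\ref{lem:nodal} hold. Then $\nu\colon W\to T$ is a submersion of complex manifolds whose fibers $W_s$ are Riemann surfaces. The map $B\to W_0$ is holomorphic and injective, hence an open embedding.

Remove small open discs around the punctures of $B$ to obtain a compact surface with boundary $\Sigma\subset W_0$. Lift the coordinate vector fields near $0\in T$ to smooth vector fields on $W$. Since $\Sigma$ is compact, their flows embed $\Sigma$ in $W_s$ for all $s$ close to $0$. Choose such an $s$ with $s\in T^\circ$ and $\Pic(X_s)=\Z L_s$, which is possible because these conditions exclude only countably many proper subvarieties.

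By Lemma~\ref{lem:nodal}, taking images defines a holomorphic map $W_s\to V^{L_s,g-1}$. It is injective, because each map in $W_s$ is the normalization of its image. The target is a smooth curve by Proposition~\ref{prop:severi}, so this map is an open embedding. Hence $\Sigma$ embeds in the normalization $\widetilde V$ of $\overline V^{L_s,g-1}$. The intersection form on $H_1(\Sigma,\mathbb Q)$ has rank $2\genus(B)$ and is pulled back from $H_1(\widetilde V,\mathbb Q)$. It follows that $\genus(\widetilde V)\geq\genus(B)$. As $s\in T^\circ$, the same bound holds for general $(X,L)$.
\end{proof}

\section{Combs on a Kummer surface}

\subsection{The surface and its polarization}

\begin{setup}\label{setup}
Fix integers $k\geq3$ and $a\geq3$, and put $m=2k+1$. Consider the elliptic curves
\[ G=\frac{\C}{m\Z+ai\Z},\qquad \Gamma_1=\frac{\C}{m\Z+i\Z},\qquad \Gamma_2=\frac{\C}{\Z+ai\Z},\qquad \Gamma=\frac{\C}{\Z+i\Z}. \]
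Let $A=\Gamma_1\times\Gamma_2$, and let $X_0$ be its Kummer surface, the minimal resolution of $A/\pm1$. Write $\rho\colon A\setminus A[2]\to X_0$ for the quotient map, which is \'etale.
\end{setup}

We use the same letter for a point and for its images under the isogenies induced by the identity of $\C$. The lattices of $G$ and $\Gamma$ are the intersection and the sum of those of $\Gamma_1$ and $\Gamma_2$. So there is an exact sequence
\[ 0\longrightarrow G\xrightarrow{\ z\mapsto(z,z)\ }A\xrightarrow{\ \phi(x,y)=x-y\ }\Gamma\longrightarrow0. \]
The map $\phi$ descends to a fibration $X_0\to\Gamma/\pm1\cong\P^1$, whose fiber class we denote by $E$. For $t\in\Gamma\setminus\Gamma[2]$, the map $\rho$ sends $\phi^{-1}(t)$ isomorphically onto a fiber $E_t$. We have $E_t=E_{t'}$ exactly when $t'=\pm t$.

Let $\epsilon_1=0,\epsilon_2,\epsilon_3,\epsilon_4$ be the points of $\Gamma_2[2]$. The five elliptic curves
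\[ \{0\}\times\Gamma_2,\qquad \Gamma_1\times\{\epsilon_1\},\ \dots,\ \Gamma_1\times\{\epsilon_4\} \]
are invariant under $-1$, and their strict transforms on $X_0$ are smooth rational curves $R_0,R_1,\dots,R_4$. In $A$ the five curves meet only at points of $A[2]$, and there transversally, so the $R_j$ are pairwise disjoint. The map $\phi$ is \'etale of degree $a$ on the first curve and of degree $m$ on the other four. Hence $E_t$ meets $R_0$ transversally in $a$ points and each of $R_1,\dots,R_4$ transversally in $m$ points.

\begin{lem}\label{lem:ample}
The class $L_0=E+R_0+k(R_1+R_2+R_3+R_4)$ is a primitive polarization of genus $4k(k+1)+a$.
\end{lem}

\begin{proof}
We have
\[ L_0\cdot E=a+4km,\qquad L_0\cdot R_0=a-2>0,\qquad L_0\cdot R_j=m-2k=1\quad(1\leq j\leq4). \]
So $L_0$ is primitive and $L_0^2=8k(k+1)+2a-2$. By the Nakai criterion, it remains to show that $L_0\cdot D>0$ for every irreducible curve $D$ other than the $R_j$. Such a curve has nonnegative intersection with each summand of $L_0$, so we may assume that $D\cdot E=0$. Then $D$ is an exceptional curve or comes from a fiber of $\phi$. An exceptional curve meets one of $R_1,\dots,R_4$, because the curves $\Gamma_1\times\{\epsilon_j\}$ cover $A[2]$. A fiber of $\phi$ meets $\Gamma_1\times\{0\}$ in $m>4$ points, at most four of which lie in $A[2]$, so in the second case $D$ meets $R_1$.
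\end{proof}

\subsection{Families of combs}

Let $G^\circ\subset G$ be the complement of the finite preimage of $\Gamma[2]$. For $t\in G^\circ$, we parametrize the fiber $E_t$ by the isomorphism
\[ h_t\colon G\to E_t,\qquad h_t(z)=\rho(z+t,z). \]
Then $h_t(-t)\in R_0$. For $1\leq j\leq4$, the set $K_j=h_t^{-1}(R_j)$ is the fiber of $G\to\Gamma_2$ over $\epsilon_j$. It has $m$ elements and does not depend on $t$. In particular, $K_1$ is the subgroup $\Z/m\Z$ of $G$. Fix the $k$-element subset
\[ I_1=\{0,1,\dots,k-2\}\cup\{k\}\subset K_1. \]
Let $\mathcal I$ be the collection of all sets $I=I_1\cup I_2\cup I_3\cup I_4$, where $I_j$ is an arbitrary $k$-element subset of $K_j$ for $j=2,3,4$. Thus $\#\mathcal I=\binom mk^3$.

For $I\in\mathcal I$ and $t\in G^\circ$, let $f_{I,t}$ be the comb of $\big(E_t,\ h_t(I\cup\{-t\})\big)$. It has one tooth over $R_0$ and $k$ teeth over each other $R_j$, so it is in class $L_0$. For fixed $I$ these combs form an algebraic family over $G^\circ$, obtained by gluing copies of the surfaces $R_j\times G^\circ$ to $G\times G^\circ$ along disjoint sections.

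\begin{lem}\label{lem:distinct}
The combs $f_{I,t}$, for $(I,t)\in\mathcal I\times G^\circ$, are pairwise nonisomorphic.
\end{lem}

\begin{proof}
Suppose that $f_{I,t}\cong f_{I',t'}$. Then $E_t=E_{t'}$, so $t'=\eta t$ in $\Gamma$ for a sign $\eta$. The automorphism $\sigma=h_{t'}^{-1}\circ h_t$ of the curve $G$ satisfies
\[ (\sigma(z)+t',\sigma(z))=\eta\,(z+t,z)\quad\text{in }A. \]
The second coordinate shows that $\sigma(z)-\eta z$ lies in the finite group $K_1$. Hence $\sigma(z)=\eta z+c$ for a constant $c\in K_1$. The two combs have the same attaching points on each $R_j$, so
\[ \sigma(I_1)=I_1,\qquad\sigma(I)=I',\qquad\sigma(-t)=-t'. \]
Since $k\geq3$, the only element $z\in I_1$ with $z-1\notin I_1$ and $z+1\notin I_1$ is $k$. So $\sigma(k)=k$, and $\sigma$ is either the identity or $z\mapsto2k-z$. The latter sends $0\in I_1$ to $2k\notin I_1$. Therefore $\sigma$ is the identity, and $(I,t)=(I',t')$.
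\end{proof}

\section{Proof of Theorem A}

Given $k\geq3$ and $g\geq4k(k+1)+3$, take $a=g-4k(k+1)$ in Set-Up~\ref{setup}. By Lemma~\ref{lem:ample}, $(X_0,L_0)\in\K_g$. By Lemma~\ref{lem:distinct}, the curve $B=\mathcal I\times G^\circ$ carries a family of pairwise nonisomorphic combs in class $L_0$. Each component of $B$ has genus one, so Proposition~\ref{prop:bound} gives
\[ \genus\left(\overline V^{L,g-1}\right)\geq\#\mathcal I=\binom{2k+1}{k}^3 \]
for general $(X,L)\in\K_g$.

Now let $g\geq51$, and let $k\geq3$ be the largest integer with $4k(k+1)+3\leq g$. Then $g\leq(2k+3)^2+1$, so $\sqrt g<2k+4$. It suffices to check that
\[ \binom{2k+1}{k}^3\geq e^{2k+4}. \]
For $k=3$ this is $35^3\geq e^{10}$, which holds. Replacing $k$ by $k+1$ multiplies the right side by $e^2$ and the left side by $\big(\frac{4k+6}{k+2}\big)^3\geq27$. This completes the proof. \qed

\section{Open problems}

Every component of our curve $B$ has genus one, because on the Kummer surface the covers $R_j\to\P^1$ have dihedral monodromy. So the argument does not decide whether the Severi curve has a single component of large genus, a question raised in \cite[\S6]{CGY}. Multisections with larger monodromy would give a way to approach it.

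\begin{problem}
For large $g$, is there a surface $(X_0,L_0)\in\K_g$ with a \emph{connected} family of pairwise nonisomorphic combs in class $L_0$ whose base has genus at least $e^{C\sqrt g}$, for a fixed $C>0$?
\end{problem}

We have made no attempt to optimize the constant.

\begin{problem}
Can families of unramified stable maps reach the growth rate $e^{(4\pi+o(1))\sqrt g}$ of the virtual count in \cite{CGY}?
\end{problem}

\end{document}
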